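\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\def\id{\operatorname{id}}
\def\ad{\operatorname{ad}}
\def\Ad{\operatorname{Ad}}
\def\tr{\operatorname{tr}}
\def\diag{\operatorname{diag}}
\def\Span{\operatorname{Span}}
\def\Imm{\operatorname{Im}}
\def\Ree{\operatorname{Re}}
\def\GL{\mathrm{GL}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\sloppy
\hfill{17B38, 16S50, 14L24 (MSC2020)}
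\begin{center}
{\Large The structure of Rota--Baxter operators on matrix algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that every Rota--Baxter operator on $M_n(F)$, where $F$ has characteristic zero, is conjugate to the sum of a unique standard operator and an operator that strictly raises a grading. The standard operator is zero for weight zero. For nonzero weight, it belongs to an explicit finite list indexed by labelled trees. This determines all closed orbits and connected components of the variety of Rota--Baxter operators, while the classification inside a single component can be wild. For nonzero weight, we obtain a similar theorem for all complex reductive Lie algebras, without any skew-symmetry assumption.
\end{abstract}

\section{Introduction}

Fix an algebra $A$ over a field $F$ and a scalar $\lambda\in F$. By a Rota--Baxter operator (RB-operator) of weight $\lambda$ on $A$ one means a linear map $R\colon A\to A$ such that
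\begin{equation}\label{RB}
R(x)R(y)=R(R(x)y+xR(y)+\lambda xy),\quad x,y\in A.
\end{equation}

This identity goes back to G.~Baxter~\cite{Baxter}; see~\cite{Guo} for its history. Every decomposition of $A$ into a direct vector space sum of two subalgebras gives an example of weight one, the negative of a projection. On the matrix algebra, to find all RB-operators is the same as to solve the associative Yang--Baxter equation or its weighted version~\cite{Aguiar,GubarevUnital,ZGZ}. On Lie algebras, RB-operators of nonzero weight are the solutions of the modified classical Yang--Baxter equation, up to a shift and a rescaling~\cite{STS}.

Lists of RB-operators on $M_n(F)$ have been obtained for $n=2$ and, in many cases, for $n=3$~\cite{Aguiar,BGP,GG,Gub2021,Sokolov}. For arbitrary $n$, V.~Gubarev showed that $R^k(R+\lambda\id)^{2n-1-k}=0$ for some $k$~\cite{GubarevUnital,GubarevSpectrum}. Recently he proved that, for each weight, there is essentially one operator whose minimal polynomial reaches the degree $2n-1$, and he suggested that the general problem is wild~\cite{GubarevExtremal}. On a simple complex Lie algebra, the theorem of A.~Belavin and V.~Drinfeld~\cite{BD} describes the operators of weight one that satisfy the skew-symmetry condition $R+R^*=-\id$.

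Here we treat all RB-operators on $M_n(F)$, for all $n$ and all weights. The answer resembles the Wedderburn decomposition of an algebra: a semisimple part, which we classify completely, and a nilpotent part, which carries all the wildness.

Let us describe both parts. A matrix $h=\diag\{h_1,\ldots,h_n\}$ with integer entries defines a grading of $M_n(F)$ by $\deg e_{ij}=h_i-h_j$. We call a linear operator on $M_n(F)$ \emph{$h$-positive} if it sends every $e_{ij}$ to a linear combination of matrix units of strictly greater degree.

A \emph{type} $\Gamma$ of order $n$ consists of the following data, taken up to renaming of vertices.
\begin{itemize}
\item An ordered partition $n=n_1+\ldots+n_k$ into positive integers.
\item For every $m\in\{n_1,\ldots,n_k\}$, a rooted tree $\Gamma_m$ whose edges are the indices $i$ with $n_i=m$. Each edge $i$ is directed in an arbitrary way, from its end $i^-$ to its end $i^+$. For a non-root vertex $v$ of $\Gamma_m$ we write $|v|=m$.
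\item For every edge $i$ incident to a root, integers $\mu_i(v)\geq0$, indexed by the non-root vertices $v$ with $|v|<n_i$, such that $\sum_v\mu_i(v)|v|\leq n_i$.
\end{itemize}
Let $\fl=M_{n_1}(F)\oplus\ldots\oplus M_{n_k}(F)$ be the subalgebra of block diagonal matrices. Let $\fn_+$ and $\fn_-$ consist of the strictly lower and the strictly upper block triangular matrices, respectively. Put $W_\Gamma=\bigoplus_vM_{|v|}(F)$, where $v$ runs over all non-root vertices.

We define two homomorphisms $f^\pm=(f_1^\pm,\ldots,f_k^\pm)\colon W_\Gamma\to\fl$. If $i^\pm$ is a non-root vertex $v$, then $f_i^\pm(w)=w_v$. If $i^\pm$ is the root, then $f_i^\pm(w)$ is the block diagonal matrix containing each $w_v$ exactly $\mu_i(v)$ times, in some fixed order, and completed by zeros. The map $f^+-f^-$ is bijective (Lemma~\ref{lem:standard}), and the \emph{standard operator} $R_\Gamma$ is given by
\begin{equation}\label{eq:standard}
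R_\Gamma(f^+(w)-f^-(w))=f^-(w),\quad R_\Gamma|_{\fn_+}=0,\quad R_\Gamma|_{\fn_-}=-\id.
\end{equation}
Let $H_\Gamma\in\fl$ be equal to the scalar $\sum_{j<i}n_j-\sum_{j>i}n_j$ on the $i$th block. Then $h_\Gamma=H_\Gamma+2R_\Gamma(H_\Gamma)$ is a diagonal matrix with integer entries.

Our main result is the following. Conjugation always means conjugation with an automorphism of the algebra.

\begin{theorem}\label{thm:main}
Suppose that $F$ has characteristic zero and $R$ is an RB-operator of weight $\lambda$ on $M_n(F)$.

a) If $\lambda=0$, then $R$ is conjugate to an $h$-positive operator for some $h$.

b) If $\lambda\neq0$, then there is exactly one type $\Gamma$ such that $R$ is conjugate to $\lambda R_\Gamma+N$ with an $h_\Gamma$-positive operator $N$. Moreover, one may take $N|_{\fl}=0$.
\end{theorem}

Part a) is an analogue of Engel's theorem. It was known under the assumption $R^{2n-2}\neq0$~\cite[Theorem 5.22, Lemma 5.23]{GubarevUnital}. It says much more than the nilpotency of $R$: every homogeneous polynomial invariant of positive degree vanishes on $R$.

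To illustrate part b), take the extremal operator from~\cite{GubarevExtremal}, which is given by $B_1(e_{ij})=\sum_{r\geq1}e_{i+r,j+r}$ for $i\geq j$ and $B_1(e_{ij})=-\sum_{r\geq0}e_{i-r,j-r}$ for $i<j$. Its type is the path with edges $1,\ldots,n$ directed away from the root, and the $s$th entry of $h_\Gamma$ is $2(s-1)(s-n-1)+2s-n-1$. For $n=1,2,3,4$, there are $2$, $14$, $154$, $2478$ types in total.

Over $\CC$, the types index both the closed orbits and the connected components of the variety of RB-operators of weight one (Corollary~\ref{cor:orbits}). We do not classify the possible summands $N$. Already for one type, this problem contains the classification of all unital associative algebras of dimension $n$, and weight zero is no easier (Proposition~\ref{prop:wild}).

We derive Theorem~\ref{thm:main}b from a result on Lie algebras. Below, $\kappa$ is the Killing form.

\begin{theorem}\label{thm:Lie}
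Let $R$ be an RB-operator of weight one on a complex reductive Lie algebra $\fg$. Define $H\in[\fg,\fg]$ by $\kappa(H,x)=\tr(\ad_xR)$, $x\in\fg$.

a) The operator $\ad_H$ is diagonalizable with real eigenvalues. If $\fg=\fn_-\oplus\fl\oplus\fn_+$ is the decomposition according to their signs, then $\kappa(H,x)=\tr(\ad_x|_{\fn_+})$ for all $x\in\fl$.

b) The Levi subalgebra $\fl$ is $R$-invariant, and $R|_{\fl}$ is given by rooted trees as in Lemma~\ref{lem:Lie-trees}.

c) For $h=H+2R(H)$, the limit
$$
R_0=\lim_{t\to+\infty}e^{-t\ad_h}Re^{t\ad_h}
$$
exists. It equals $R$ on $\fl$, zero on $\fn_+$, and $-\id$ on $\fn_-$.
\end{theorem}

Thus every solution of the modified classical Yang--Baxter equation on $\fg$ determines a pair of opposite parabolic subalgebras and degenerates canonically to a standard solution. In particular, this applies to every decomposition of $\fg$ into a direct sum of two subalgebras.

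The trees have predecessors. Gubarev used rooted trees to describe the RB-operators on a sum of fields~\cite{GubarevFields}, which corresponds to $R_\Gamma|_{\fl}$ with all $n_i=1$. The case when the product $R(x)y+xR(y)+xy$ is itself semisimple was studied in~\cite{BDM,BG}; see also~\cite{BGW} for operators on algebraic groups. The main point of Theorem~\ref{thm:Lie} is that an arbitrary operator reduces to the case when this product is reductive.

The proofs go as follows. For weight zero, we write $R(x)=\sum a_ixb_i$. A polynomial hardly changes, in relative terms, under a bounded shift of a large generic argument. This makes $\sum a_i\otimes b_i$ unstable when its two tensor factors are conjugated independently (Lemma~\ref{lem:vanishing}). An argument with lattices then replaces the two conjugations by one (Lemma~\ref{lem:lattice}).

For nonzero weight, we maximize the absolute value of $\det(R+\id-\gamma R)$ over $\gamma$ in a compact form of the adjoint group. The first derivative shows that $H$ is semisimple, and the second gives a transversality property (Lemma~\ref{lem:transversal}). This property forces the limit $R_0$ to exist (Lemma~\ref{lem:limit}).

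\section{AI usage}

The results, the proofs and the text of this paper were produced by a language model. No step depends on a computer calculation. The proofs have not been checked by a human reader or by a proof assistant.

\section{Preliminaries}

All fields have characteristic zero, all algebras are finite-dimensional, and homomorphisms need not preserve units. We write $L_x$ for the left multiplication by $x$. If $R$ has weight $\lambda\neq0$, then $\lambda^{-1}R$ has weight one. An RB-operator on an associative algebra is also an RB-operator on its commutator Lie algebra.

The first lemma is a restatement of~\eqref{RB}.

\begin{lemma}[cf.~\cite{STS}]\label{lem:graph}
A linear operator $R$ on an algebra $A$ is an RB-operator of weight one if and only if
$$
W=\{w_x=(x+R(x),R(x))\mid x\in A\}
$$
is a subalgebra of $A\times A$. Every subalgebra complementary to the diagonal arises in this way.
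\end{lemma}

We call $W$ the \emph{graph} of $R$. Next, we recall two facts from invariant theory.

\begin{lemma}[Hilbert--Mumford criterion, {\cite{Kempf}}]\label{lem:HM}
Let $v$ be a vector in a rational representation of a connected reductive group over $F$. If all homogeneous invariants of positive degree vanish at $v$, then there is a one-parameter subgroup $\gamma$, defined over $F$, such that $\gamma(t)v$ involves only positive powers of $t$.
\end{lemma}

For $\sigma\in S_k$, let $\tr_\sigma(c_1\otimes\ldots\otimes c_k)$ be the product of the traces $\tr(c_{p_1}\ldots c_{p_j})$ over all cycles $(p_1\ldots p_j)$ of $\sigma$. These functionals span the $\GL_n$-invariant linear forms on $M_n^{\otimes k}$~\cite{Procesi}. Applying this to both tensor factors, we get the following statement.

\begin{lemma}\label{lem:FFT}
Let $\GL_n\times\GL_n$ act on $M_n\otimes M_n$ by conjugating the two factors independently. The homogeneous invariants of degree $k$ are spanned by the functions
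$$
I_{\sigma,\tau}\Big(\sum_ia_i\otimes b_i\Big)=\sum_{i_1,\ldots,i_k}\tr_\sigma(a_{i_1}\otimes\ldots\otimes a_{i_k})\tr_\tau(b_{i_1}\otimes\ldots\otimes b_{i_k}),\quad\sigma,\tau\in S_k.
$$
\end{lemma}

The trees will come from a counting argument. The \emph{reduced incidence matrix} of a directed graph with a root has rows indexed by the edges and columns indexed by the non-root vertices. Its $(i,v)$-entry is $\delta_{i^+,v}-\delta_{i^-,v}$.

\begin{lemma}\label{lem:count}
Let $(c_{iv})$ be an invertible square matrix. Assign positive weights $d_i$ to its rows and $d_v$ to its columns. Suppose that $\sum d_i=\sum d_v$ and that $c_{iv}=0$ whenever $d_v>d_i$. Then the rows and columns of any given weight form an invertible square submatrix. If this submatrix is the reduced incidence matrix of a graph, then the graph is a tree.
\end{lemma}

\begin{proof}
A nonzero term of the determinant gives a bijection $i\mapsto v(i)$ with $d_{v(i)}\leq d_i$. The sums of the weights agree, so $d_{v(i)}=d_i$ for all $i$. Hence the matrix is block triangular with square diagonal blocks, and these are invertible. The graph in question has one more vertex than edges. It has no cycles, since a cycle gives a linear dependence between rows.
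\end{proof}

\section{Weight zero}

Every linear operator on $M_n(F)$ has the form $R(x)=\sum a_ixb_i$ for a unique tensor $r=\sum a_i\otimes b_i$. Conjugation of $R$ corresponds to simultaneous conjugation of all $a_i$ and $b_i$. In the same way, a tensor $\sum a\otimes b\otimes c$ is determined by the bilinear map $(x,y)\mapsto\sum axbyc$. Therefore $R$ is an RB-operator of weight zero exactly when
\begin{equation}\label{AYBE}
\sum_{i,j}a_i\otimes b_ia_j\otimes b_j=\sum_{i,j}a_ja_i\otimes b_i\otimes b_j+\sum_{i,j}a_i\otimes a_j\otimes b_jb_i.
\end{equation}
This is the associative Yang--Baxter equation~\cite{Aguiar,GubarevUnital}.

In the next two lemmas $F=\CC$. For $m\geq1$, identify $a\in M_n(\CC)$ with $a\otimes1\in M_n(\CC)\otimes M_m(\CC)=M_{nm}(\CC)$. Then the same formula defines $R$ on $M_{nm}(\CC)$. Consider the operator $\rho(v)=\sum a_ivb_i$ on the space of matrices $v$ of size $nm\times n$, and put
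$$
\delta_m(x)=\det(\id-\rho L_x),\quad x\in M_{nm}(\CC),\qquad d_m=\deg\delta_m.
$$
The use of a division algebra in the following proof is borrowed from the regularity lemma of~\cite{IQS}.

\begin{lemma}\label{lem:degree}
There exists $m$ such that $d_{mj}\leq jd_m$ for all $j\geq1$.
\end{lemma}

\begin{proof}
We have $0\leq d_m/m\leq n^2$. So it suffices to show that $d_m/m$ is an integer, and then to choose $m$ for which it is maximal.

Take a central division algebra $D$ of degree $m$ over an extension of $\CC$, for instance the symbol algebra $(s,t)_m$ over $\CC(s,t)$. Let $\mathbb F$ be the algebraic closure of its center. Then $D$ embeds in $M_m(\mathbb F)$ and spans it, so $M_n(D)$ is Zariski dense in $M_{nm}(\mathbb F)$. Choose $x\in M_n(D)$ at which the leading homogeneous part of $\delta_m$ is nonzero.

Now $d_m$ is the number of nonzero eigenvalues of $\rho L_x$, that is, the rank of a high power of $\rho L_x$. The operator $\rho L_x=\sum a_ix\otimes b_i^T$ and its powers belong to $M_{n^2}(D)$. By Gaussian elimination over $D$, their ranks over $\mathbb F$ are divisible by $m$.
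\end{proof}

\begin{lemma}\label{lem:vanishing}
If $r$ satisfies~\eqref{AYBE}, then $I_{\sigma,\tau}(r)=0$ for all $\sigma,\tau\in S_k$ and $k\geq1$.
\end{lemma}

\begin{proof}
Let $y\in M_{nm}(\CC)$. Applying the map $a\otimes b\otimes c\mapsto aybvc$ to~\eqref{AYBE}, we obtain $R(y)\rho(v)=\rho(R(y)v+y\rho(v))$. For $g=1+R(y)$, this reads
$$
L_g\rho=\rho L_g+\rho L_y\rho.
$$
Suppose that $g$ is invertible, and put $x=yg^{-1}$ and $\rho^g=L_g\rho L_g^{-1}$. Then $(\id-\rho L_x)\rho^g=\rho$. Hence $(\id-\rho L_x)(\id-\rho^gL_z)=\id-\rho L_{x+z}$, and
\begin{equation}\label{eq:shift}
\delta_m(x)\det(\id-\rho^gL_z)=\delta_m(x+z),\quad z\in M_{nm}(\CC).
\end{equation}
The rational map $y\mapsto y(1+R(y))^{-1}$ has the identity differential at zero. So its image contains a nonempty Zariski open set $U$.

Fix $m$ as in Lemma~\ref{lem:degree}. Fix $x\in U$ at which the leading homogeneous part of $\delta_m$ is nonzero. For all but finitely many $s\in\CC$, we have $sx\in U$; let $y_s$ and $g_s$ be corresponding matrices. We apply~\eqref{eq:shift} with $mj$ in place of $m$ and with $y_s\otimes1\in M_{nm}(\CC)\otimes M_j(\CC)$ in place of $y$. For $z\in M_{nmj}(\CC)$ and $u\in\CC$, this gives
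$$
\det(\id-u(\rho^{g_s}\otimes1)L_z)=\frac{\delta_{mj}(sx\otimes1+uz)}{\delta_m(sx)^j}.
$$
The numerator has total degree at most $jd_m$ in $s,u$, while the denominator has degree exactly $jd_m$ in $s$. So the coefficients of all positive powers of $u$ tend to zero as $s\to\infty$. Therefore all eigenvalues of $(\rho^{g_s}\otimes1)L_z$ tend to zero.

Take $z=\sum_{p=1}^jz_p\otimes e_{p,p+1}$, with indices modulo $j$, and put $a_i(s)=g_sa_ig_s^{-1}$. The trace of the $j$th power of $(\rho^{g_s}\otimes1)L_z$ equals
$$
j\sum_{i_1,\ldots,i_j}\tr(a_{i_1}(s)z_1\ldots a_{i_j}(s)z_j)\tr(b_{i_j}\ldots b_{i_1}).
$$
When $z_1,\ldots,z_j$ run over the matrix units, the functionals $c_1\otimes\ldots\otimes c_j\mapsto\tr(c_1z_1\ldots c_jz_j)$ give all coordinates on $M_{nm}(\CC)^{\otimes j}$. Hence, for every $j\geq1$,
$$
T_j(s)=\sum_{i_1,\ldots,i_j}\tr(b_{i_j}\ldots b_{i_1})\,a_{i_1}(s)\otimes\ldots\otimes a_{i_j}(s)\to0\quad\text{as }s\to\infty.
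$$

Now replace each $a_i$ by $a_i(s)$ in the formula for $I_{\sigma,\tau}(r)$. The result is $m^cI_{\sigma,\tau}(r)$, where $c$ is the number of cycles of $\sigma$. On the other hand, it is the value of a fixed linear form on $T_{j_1}(s)\otimes\ldots\otimes T_{j_l}(s)$, where $j_1,\ldots,j_l$ are the lengths of the cycles of $\tau$. This value tends to zero, so $I_{\sigma,\tau}(r)=0$.
\end{proof}

Let $F$ be arbitrary again. Put $\KK=F((t))$ and $\OO=F[[t]]$. By a \emph{maximal order} we mean a subring $gM_n(\OO)g^{-1}$ with $g\in\GL_n(\KK)$. The map $\Delta$ and the relation~\eqref{eq:ba} below come from M.~Aguiar's theory of infinitesimal bialgebras and their doubles~\cite{Aguiar}.

\begin{lemma}\label{lem:lattice}
Let $r\in M_n(\KK)\otimes_{\KK}M_n(\KK)$ satisfy~\eqref{AYBE}. If $r\in\Omega_1\otimes_{\OO}\Omega_2$ for some maximal orders $\Omega_1,\Omega_2$, then $r\in\Omega\otimes_{\OO}\Omega$ for some maximal order $\Omega$.
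\end{lemma}

\begin{proof}
We only use presentations $r=\sum a_i\otimes b_i$ in which both $\{a_i\}$ and $\{b_i\}$ are linearly independent. The spaces $A=\Span_{\KK}\{a_i\}$ and $B=\Span_{\KK}\{b_i\}$ depend only on $r$. Any basis of $A$ or of $B$ determines such a presentation.

Reducing the first factor of~\eqref{AYBE} modulo $A$, we see that $A$ is a subalgebra. Reducing the third factor modulo $B$, we see that $B$ is a subalgebra. Write $a_ja_i=\sum_p\alpha_{ji}^pa_p$ and $b_jb_i=\sum_q\beta_{ji}^qb_q$.

Define $\Delta(x)=r(1\otimes x)-(x\otimes1)r$. Then
\begin{equation}\label{eq:Leibniz}
\Delta(xy)=\Delta(x)(1\otimes y)+(x\otimes1)\Delta(y).
\end{equation}
The coefficient of $b_q$ in the third factor of~\eqref{AYBE} gives
\begin{equation}\label{eq:Delta}
\Delta(a_q)=\sum_{i,j}\beta_{ji}^q\,a_i\otimes a_j.
\end{equation}
The coefficient of $a_p$ in the first factor of~\eqref{eq:Delta} gives
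\begin{equation}\label{eq:ba}
b_pa_q=\sum_i\alpha_{qi}^pb_i+\sum_j\beta_{jp}^qa_j.
\end{equation}

First, let $\{b_i\}$ be an $\OO$-basis of the ring $B\cap\Omega_2$. Then all $\beta_{ji}^q$ lie in $\OO$. This basis extends to an $\OO$-basis of $\Omega_2$, so all $a_i$ lie in $\Omega_1$. Let $M$ be the $\OO$-span of all nonempty products of the $a_i$. Since $M\subset A\cap\Omega_1$, it is a free $\OO$-module of rank $\dim A$. It is closed under multiplication, and $\Delta(M)\subset M\otimes_{\OO}M$ by~\eqref{eq:Leibniz} and~\eqref{eq:Delta}.

Now pass to a presentation in which $\{a_i\}$ is an $\OO$-basis of $M$. The new constants $\alpha_{ji}^p$ lie in $\OO$. By~\eqref{eq:Delta}, so do the new constants $\beta_{ji}^q$. By~\eqref{eq:ba}, the $\OO$-span $\Lambda$ of the elements $1$, $a_i$, $b_j$, $a_ib_j$ is a ring. It preserves the lattice $\Lambda\OO^n\subset\KK^n$. The endomorphisms of this lattice form the required maximal order $\Omega$.
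\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}a]
The coefficients of $r$ generate a subfield of $F$ that embeds in $\CC$. Hence Lemma~\ref{lem:vanishing} applies to $r$. By Lemmas~\ref{lem:FFT} and~\ref{lem:HM}, there are maximal orders with $t^{-1}r\in\Omega_1\otimes\Omega_2$. The tensor $t^{-1}r$ also satisfies~\eqref{AYBE}, so $t^{-1}r\in\Omega\otimes\Omega$ by Lemma~\ref{lem:lattice}.

Let $I$ be a homogeneous polynomial of degree $k>0$ on $M_n(F)\otimes M_n(F)$ that is invariant under simultaneous conjugation. Then $I(r)\in F\cap t^k\OO=0$. We apply Lemma~\ref{lem:HM} once more, now to $\GL_n$. After a conjugation over $F$, the resulting one-parameter subgroup is $\diag\{t^{h_1},\ldots,t^{h_n}\}$. It multiplies the component of $R$ that shifts the degree by $c$ by $t^c$. Thus only components with $c>0$ occur.
\end{proof}

\section{Nonzero weight: Lie algebras}

In this section $\fg$, $R$, $H$ and $h$ are as in Theorem~\ref{thm:Lie}, and $W$ is the graph of $R$. Let $G\subset\GL(\fg)$ be the connected adjoint group. Put
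$$
R_+=R+\id,\quad S=2R+\id,\quad\chi(x)=\tr(\ad_xR)=\kappa(H,x).
$$
Our main tool is the function
$$
\delta(\gamma)=\det(R_+-\gamma R),\quad\gamma\in G.
$$
It is a multiplicative analogue of the characteristic polynomial of a left-symmetric algebra~\cite{Helmstetter}. Note that $\delta(1)=1$.

We have $[w_x,w_y]=w_{\theta_x(y)}$, where $\theta_x=\ad_{R(x)}+\ad_xR_+$. So $\theta$ is the adjoint representation of $W$, and $\tr\theta_x=\chi(x)$. The trace of a commutator is zero, hence
\begin{equation}\label{eq:character}
\chi([R(x),y]+[x,R(y)]+[x,y])=0.
\end{equation}
Further, $R_+\theta_x=\ad_{R_+(x)}R_+$ and $R\theta_x=\ad_{R(x)}R$. For $\gamma_1=\exp\ad_{R_+(x)}$ and $\gamma_2=\exp\ad_{R(x)}$, this implies $(R_+-\gamma_1\gamma\gamma_2^{-1}R)e^{\theta_x}=\gamma_1(R_+-\gamma R)$. Taking determinants, we get
\begin{equation}\label{eq:semi}
\delta(\gamma_1\gamma\gamma_2^{-1})=e^{-\chi(x)}\delta(\gamma).
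\end{equation}

\begin{lemma}\label{lem:compact}
There is a compact real form $K$ of $G$ such that $|\delta|\leq1$ on $K$.
\end{lemma}

\begin{proof}
Let $\mathcal W\subset G\times G$ be the group generated by the pairs $(\gamma_1,\gamma_2)$ above. It acts on $G$ by $\gamma\mapsto\gamma_1\gamma\gamma_2^{-1}$. By~\eqref{eq:semi}, we have $\delta(\gamma_1\gamma\gamma_2^{-1})=\delta(\gamma_1\gamma_2^{-1})\delta(\gamma)$ and $\delta(\gamma_1\gamma_2^{-1})\neq0$ for all $(\gamma_1,\gamma_2)\in\mathcal W$.

The tangent space to the orbit of $\gamma$ consists of the vectors $\ad_{(R_+-\gamma R)(x)}\gamma$. So this orbit is open whenever $\delta(\gamma)\neq0$. The set $\{\delta\neq0\}$ is connected, being the complement of a proper analytic subset of $G$. Hence it is the orbit of $1$.

Take any compact real form $K_0$, and let $|\delta|$ attain its maximum on $K_0$ at $k$. Then $\delta(k)\neq0$, so $k=\gamma_1\gamma_2^{-1}$ for some $(\gamma_1,\gamma_2)\in\mathcal W$. For $u\in K_0$, we obtain $\delta(k)\delta(\gamma_1^{-1}u\gamma_1)=\delta(uk)$. Thus $K=\gamma_1^{-1}K_0\gamma_1$ has the required property.
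\end{proof}

\begin{lemma}\label{lem:transversal}
The operator $\ad_H$ is diagonalizable with real eigenvalues, and its kernel $\fl$ is $R$-invariant. Put $\fp_\pm=\fl\oplus\fn_\pm$, and let $W_{\fl}$ be the graph of $R|_{\fl}$. Then
\begin{equation}\label{eq:transversal}
W\cap(\fp_-\times\fp_+)=W_{\fl}.
\end{equation}
\end{lemma}

\begin{proof}
The radical of the skew-symmetric form $\omega(x,y)=\chi([x,y])=\kappa([H,x],y)$ is $\fl$. By~\eqref{eq:character}, we have $\omega(S(x),y)+\omega(x,S(y))=0$. Hence $\fl$ is $R$-invariant, the form $\beta(x,y)=\omega(S(x),y)$ is symmetric, and $\beta(\fl,\fg)=0$.

Write $\log\delta(\exp\ad_x)=-\chi(x)+q(x)+\ldots$ near zero, with $q$ quadratic. We have
$$
\exp(t\ad_{R_+(x)})\exp(-t\ad_{R(x)})=\exp\ad_{x(t)},\quad x(t)=tx-\tfrac{t^2}{2}[x,R(x)]+O(t^3).
$$
By~\eqref{eq:semi}, the value of $\log\delta$ at this element is exactly $-t\chi(x)$. Comparison of the coefficients of $t^2$ gives
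$$
q(x)=-\tfrac12\chi([x,R(x)])=\tfrac14\beta(x,x).
$$

Let $\fk\subset[\fg,\fg]$ be the compact real form corresponding to $K$ from Lemma~\ref{lem:compact}. The function $|\delta|$ on $K$ is maximal at $1$. Therefore
$$
\Ree\kappa(H,x)=0,\quad\Ree\beta(x,x)\leq0\quad\text{for all }x\in\fk.
$$
The form $\kappa$ is real and negative definite on $\fk$, so the first relation means that $H\in i\fk$. Thus $\fg$ is the sum of the eigenspaces $\fg_c$ of $\ad_H$ with $c\in\mathbb R$. The conjugation $y\mapsto\bar y$ of $[\fg,\fg]$ with respect to $\fk$ interchanges $\fg_c$ and $\fg_{-c}$ for $c\neq0$. For $y=u+iv$ with $u,v\in\fk$, the second relation gives
\begin{equation}\label{eq:negative}
\Ree\beta(y,\bar y)=\Ree\beta(u,u)+\Ree\beta(v,v)\leq0.
\end{equation}

Suppose that $R_+(x)\in\fp_-$ and $R(x)\in\fp_+$. Write $x=\sum x_c$ with $x_c\in\fg_c$. The component of $S(x)$ in $\fg_c$ equals $-x_c$ for $c>0$ and $x_c$ for $c<0$. So, for $y=x-x_0$, we get
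$$
\beta(y,\bar y)=\beta(x,\bar y)=\kappa([H,S(x)],\bar y)=-\sum_{c\neq0}|c|\,\kappa(x_c,\bar x_c).
$$
This number is positive unless $y=0$. By~\eqref{eq:negative}, $x\in\fl$. The opposite inclusion in~\eqref{eq:transversal} is clear.
\end{proof}

\begin{lemma}\label{lem:limit}
Theorem~\ref{thm:Lie}c holds.
\end{lemma}

\begin{proof}
Consider the projection of $W$ to $\fn_+\times\fn_-$ along $\fp_-\times\fp_+$. By~\eqref{eq:transversal}, its kernel is $W_{\fl}$, so it is surjective by a dimension count. Hence a basis of $W_{\fl}$ extends to a basis of $W$ by vectors $u+u'$, where $u$ runs over an eigenbasis of $\ad_{(H,-H)}$ in $\fn_+\times\fn_-$ and $u'\in\fp_-\times\fp_+$.

The eigenvalues of $\ad_{(H,-H)}$ are positive on $\fn_+\times\fn_-$, nonpositive on $\fp_-\times\fp_+$, and zero on $W_{\fl}$. Thus, in the Grassmannian of $\fg\times\fg$,
$$
\lim_{t\to+\infty}\exp(t\ad_{(H,-H)})W=W_{\fl}\oplus(\fn_+\times\fn_-).
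$$
The right-hand side is the graph of the operator equal to $R$ on $\fl$, zero on $\fn_+$, and $-\id$ on $\fn_-$.

Now observe that $(H,-H)-2w_H=-(h,h)$. The elements $(H,-H)$ and $w_H$ commute, since $R(H)\in\fl$. Moreover, $\ad_{w_H}$ preserves $W$. Therefore
$$
\exp(t\ad_{(H,-H)})W=\exp(-t\ad_{(h,h)})W,
$$
and this is the graph of $e^{-t\ad_h}Re^{t\ad_h}$.
\end{proof}

It remains to describe $R|_{\fl}$. Let $\varphi^\pm\colon W_{\fl}\to\fl$ be the two projections, so that $\varphi^+-\varphi^-$ is bijective. In the next two lemmas we use topological arguments of the kind that A.~Onishchik applied to factorizations of Lie groups~\cite{Onishchik}.

\begin{lemma}\label{lem:reductive}
The Lie algebra $W_{\fl}$ is reductive. The map $\varphi^+-\varphi^-$ sends $[W_{\fl},W_{\fl}]$ onto $[\fl,\fl]$ and induces a bijection from the center of $W_{\fl}$ to $\fl/[\fl,\fl]$.
\end{lemma}

\begin{proof}
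Let $\widetilde L$ and $\widetilde W$ be the simply connected Lie groups of $\fl$ and $W_{\fl}$. Since $\chi$ vanishes on $[\fl,\fl]$, there is a character $\xi\colon\widetilde L\to\CC^*$ with differential $-\chi$. By~\eqref{eq:semi}, the holomorphic functions $\xi$ and $\delta\circ\Ad$ agree at the elements $\exp(R_+(x))\exp(-R(x))$, $x\in\fl$. These elements fill a neighbourhood of the identity, so the two functions coincide.

In particular, $R_+-\Ad_\gamma R$ is invertible on $\fl$ for all $\gamma\in\widetilde L$. So all orbits of the action $\gamma\mapsto\varphi^+(w)\gamma\varphi^-(w)^{-1}$ of $\widetilde W$ on $\widetilde L$ are open, and the action is transitive. Hence
\begin{equation}\label{eq:diffeo}
\widetilde W\to\widetilde L,\quad w\mapsto\varphi^+(w)\varphi^-(w)^{-1},
\end{equation}
is a covering, and therefore a diffeomorphism.

A simply connected complex Lie group is homotopy equivalent to a compact form of its Levi subgroup. Comparing the top nonzero homology groups, we see that a maximal semisimple subalgebra $\fs$ of $W_{\fl}$ has dimension $\dim[\fl,\fl]$. The map $W_{\fl}\to\fl/[\fl,\fl]$ induced by $\varphi^+-\varphi^-$ is a surjective homomorphism. Its kernel contains $\fs$ and has the same dimension. Thus $\fs$ is a semisimple ideal with abelian quotient, which proves the lemma.
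\end{proof}

Let $\mathfrak w$ be any complex reductive Lie algebra with two homomorphisms $\varphi^\pm\colon\mathfrak w\to\fl$. Denote the simple ideals of $\fl$ and $\mathfrak w$ by $\fl_i$ and $\fs_v$, and the components of $\varphi^\pm$ by $\varphi_i^\pm\colon\mathfrak w\to\fl_i$. If $\varphi_i^\pm$ maps some $\fs_v$ onto $\fl_i$, then it vanishes on the center and on all other simple ideals.

For each $m$, define a directed graph $\Gamma_m$. Its edges are the $i$ with $\dim\fl_i=m$. Its vertices are the $v$ with $\dim\fs_v=m$ and one additional root. The end $i^\pm$ is $v$ if $\varphi_i^\pm(\fs_v)=\fl_i$, and it is the root if there is no such $v$.

\begin{lemma}\label{lem:Lie-trees}
For $\mathfrak w=W_{\fl}$, all $\Gamma_m$ are trees. Conversely, suppose that all $\Gamma_m$ are trees and that $\varphi^+-\varphi^-$ induces a bijection from the center of $\mathfrak w$ to $\fl/[\fl,\fl]$. Then $\varphi^+-\varphi^-$ is bijective, and $\varphi^-(\varphi^+-\varphi^-)^{-1}$ is an RB-operator of weight one on $\fl$. Its eigenvalues on $[\fl,\fl]$ lie in $\{0,-1\}$.
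\end{lemma}

\begin{proof}
The groups $\pi_3(\widetilde W)$ and $\pi_3(\widetilde L)$ are free abelian with one generator for each simple ideal. This generator is given by the subgroup $\mathrm{SL}_2$ of a long root, so it is respected by isomorphisms of simple ideals, see~\cite{Onishchik}. The diffeomorphism~\eqref{eq:diffeo} induces the map $\varphi^+_*-\varphi^-_*$ on $\pi_3$. Hence the matrix $(c_{iv})$ of this map is invertible.

We have $c_{iv}=0$ for $\dim\fs_v>\dim\fl_i$. The entries with $\dim\fs_v=\dim\fl_i=m$ form the reduced incidence matrix of $\Gamma_m$. Since $\sum\dim\fs_v=\sum\dim\fl_i$, Lemma~\ref{lem:count} shows that $\Gamma_m$ is a tree.

For the converse, let $w=\sum w_v\in[\mathfrak w,\mathfrak w]$ satisfy $a\varphi^+(w)=b\varphi^-(w)$ with $a,b\neq0$. Suppose that $w_v=0$ whenever $\dim\fs_v<m$, and let $i$ be an edge of $\Gamma_m$. If $i^\pm$ is the root, then $\varphi_i^\pm(w)=0$. If $i^\pm=v$, then $\varphi_i^\pm(w)=0$ exactly when $w_v=0$. Moving away from the root, we get $w_v=0$ for all non-root vertices of $\Gamma_m$. By induction, $w=0$.

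The case $a=b=1$ and a dimension count show that $\varphi^+-\varphi^-$ is bijective, so Lemma~\ref{lem:graph} applies. The case $a=c$, $b=c+1$ excludes an eigenvalue $c\neq0,-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lie}]
In view of Lemmas~\ref{lem:transversal}--\ref{lem:Lie-trees}, only the formula in a) is left. The element $H$ depends on $R$ linearly and equivariantly, and $[h,H]=0$. So $R$ and $R_0$ define the same element $H$.

Let $x\in\fl$. The trace of $\ad_xR$ on $\fl$ equals the trace of $\ad_{w_x}$ on $W_{\fl}$, which is zero because $W_{\fl}$ is reductive. Thus
$$
\kappa(H,x)=\tr(\ad_xR_0)=-\tr(\ad_x|_{\fn_-})=\tr(\ad_x|_{\fn_+}),
$$
as required.
\end{proof}

\section{Nonzero weight: matrix algebras}

We return to the notation $\Gamma$, $W_\Gamma$, $f^\pm$, $\fl$, $\fn_\pm$ of the Introduction. For an operator $R$ on $M_n(F)$, define the traceless matrix $H(R)$ by
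$$
\tr(H(R)x)=\tr(\ad_xR),\quad x\in M_n(F).
$$
Over $\CC$, it is $2n$ times the element $H$ of Theorem~\ref{thm:Lie}. This factor changes neither the decomposition nor the limit in that theorem. For $x=(x_1,\ldots,x_k)\in\fl$, we have
\begin{equation}\label{eq:rho}
\tr(\ad_x|_{\fn_+})=\sum_{i>j}(n_j\tr x_i-n_i\tr x_j)=\tr(H_\Gamma x).
\end{equation}

\begin{lemma}\label{lem:standard}
Let $\Gamma$ be a type.

a) Formula~\eqref{eq:standard} defines an RB-operator of weight one, and $h_\Gamma$ is a diagonal matrix with integer entries. Moreover, $H(R_\Gamma)=H_\Gamma$, and $R_\Gamma$ commutes with $\ad_{h_\Gamma}$.

b) Let $u_\pm\in\fl$ be invertible and put $\varphi^\pm(w)=u_\pm f^\pm(w)u_\pm^{-1}$. Then the images of $(\varphi^+,\varphi^-)$ and $(f^+,f^-)$ in $\fl\times\fl$ are conjugate by an element of the form $(c,c)$.
\end{lemma}

\begin{proof}
Given $y\in\fl$ and an invertible $u\in\fl$, consider the equation
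\begin{equation}\label{eq:solve}
f^+(w)-uf^-(w)=y.
\end{equation}
Order the edges by increasing $n_i$ and, within one tree, by the distance from the root. Let $v$ be the end of the edge $i$ that is farther from the root. The $i$th block of~\eqref{eq:solve} expresses $w_v$ or $u_iw_v$ through $y_i$ and the components of $w$ found earlier. Hence~\eqref{eq:solve} has exactly one solution.

a) Taking $u=1$, we see that $f^+-f^-$ is bijective. If $y$ is diagonal with integer entries, then so are all $w_v$; this proves the claim about $h_\Gamma$. The graph of $R_\Gamma$ is $(f^+,f^-)(W_\Gamma)\oplus(\fn_+\times\fn_-)$, which is a subalgebra.

For $x\in\fn_\pm$, we have $\tr(\ad_xR_\Gamma)=0$, since $R_\Gamma$ preserves the eigenspaces of $\ad_{H_\Gamma}$. For $x\in\fl$, the trace of $\ad_xR_\Gamma$ on $\fl$ is the trace of an inner derivation of $W_\Gamma$, so it is zero. Now~\eqref{eq:rho} gives $H(R_\Gamma)=H_\Gamma$. The operator $R_\Gamma$ is defined over $\mathbb Q$, and it is its own limit in Theorem~\ref{thm:Lie}c. Such a limit is fixed by the flow, so $R_\Gamma$ commutes with $\ad_{h_\Gamma}$.

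b) We may assume that $u_+=1$ and $u_-=u$. Let $w$ solve~\eqref{eq:solve} with $y=u-1$, and put $c_\pm=1+f^\pm(w)$. Then $c_+=uc_-$. Induction on the edges, in the same order as above, shows that all $1+w_v$ are invertible. Hence $c_\pm$ are invertible. For the automorphism $\alpha(x)=(1+w)^{-1}x(1+w)$ of $W_\Gamma$, we obtain
$$
c_+^{-1}\varphi^\pm(x)c_+=c_\pm^{-1}f^\pm(x)c_\pm=f^\pm(\alpha(x)),
$$
which proves b).
\end{proof}

\begin{lemma}\label{lem:invariants}
The type $\Gamma$ is determined by the values at $R=R_\Gamma$ of the polynomial invariants
\begin{equation}\label{eq:invariants}
\tr(H(R)^a),\quad\tr\big(H(R)^a\,R(H(R)^b)\big),\qquad a,b\geq0.
\end{equation}
\end{lemma}

\begin{proof}
The scalars on the blocks of $H_\Gamma$ strictly increase. So the first family gives $n_1,\ldots,n_k$. The unit $e_i$ of the $i$th block is a known polynomial in $H_\Gamma$, so the second family gives all numbers $\tr(e_iR_\Gamma(e_j))$.

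Consider the characters $\tau_i^\pm=\tr\circ f_i^\pm$ of $W_\Gamma$ and the elements $w^{(j)}=(f^+-f^-)^{-1}(e_j)$. We have
$$
\tau_i^-(w^{(j)})=\tr(e_iR_\Gamma(e_j)),\quad\tau_i^+(w^{(j)})=\tau_i^-(w^{(j)})+n_i\delta_{ij}.
$$
All characters lie in the $k$-dimensional space with the basis $w\mapsto\tr w_v$. By the second equality, evaluation at $w^{(1)},\ldots,w^{(k)}$ maps this space onto $F^k$, hence bijectively. Thus we know all linear relations between the $\tau_i^\pm$.

We recover the trees by induction on $m$. The characters $\tr w_v$ with $|v|<m$ have already been identified among the $\tau_j^\pm$. If $n_i=m$, then $i^\pm$ is the root exactly when $\tau_i^\pm$ is a linear combination of them. In this case the coefficients are the numbers $\mu_i(v)$. Two non-root ends coincide exactly when their characters are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}b]
We may take $\lambda=1$. Suppose that $N$ is $h_\Gamma$-positive. By Lemma~\ref{lem:standard}a, conjugation by the diagonal matrix $t^{h_\Gamma}$ turns $R_\Gamma+N$ into a polynomial in $t$ with constant term $R_\Gamma$. So every polynomial invariant takes equal values at $R_\Gamma+N$ and $R_\Gamma$. Uniqueness now follows from Lemma~\ref{lem:invariants}.

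To prove existence, we may replace $F$ by the subfield generated by the coefficients of $R$, and so assume that $F\subset\CC$. By Theorem~\ref{thm:Lie}a, the matrix $H(R)$ is diagonalizable over $\CC$ with real eigenvalues. Let $n_1,\ldots,n_k$ be their multiplicities, where the eigenvalues are taken in increasing order. By Theorem~\ref{thm:Lie}a and~\eqref{eq:rho}, the $i$th eigenvalue is the integer $\sum_{j<i}n_j-\sum_{j>i}n_j$. After a conjugation over $F$, we may therefore assume that $H(R)$ is diagonal with nondecreasing entries. Then the block diagonal subalgebra $\fl$ is $R$-invariant.

Let $W_{\fl}$ be the graph of $R|_{\fl}$, with projections $\varphi^\pm$, and let $\varphi_i^\pm$ be their $i$th blocks. The radical $J$ of the associative algebra $W_{\fl}\otimes\CC$ is a nilpotent Lie ideal. By Lemma~\ref{lem:reductive}, it is central, and the map
$$
w\mapsto(\tr\varphi_i^+(w)-\tr\varphi_i^-(w))_{i=1}^k
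$$
is a bijection from the center to $\CC^k$. This map vanishes on nilpotent elements, so $J=0$. Thus $W_{\fl}\otimes\CC=\bigoplus_vM_{|v|}(\CC)$ for some sizes $|v|$. There are $k$ summands, and $\sum|v|^2=\sum n_i^2$.

Let $c_{iv}$ be the multiplicity of the $v$th simple module in $\varphi_i^+$ minus its multiplicity in $\varphi_i^-$. The bijection above shows that $(c_{iv})$ is invertible. Clearly $c_{iv}=0$ for $|v|>n_i$.

Define a graph $\Gamma_m$ whose edges are the $i$ with $n_i=m$ and whose vertices are a root and the $v$ with $|v|=m$. Put $i^\pm=v$ if $\varphi_i^\pm$ is the $v$th simple module, and let $i^\pm$ be the root otherwise. By Lemma~\ref{lem:count}, applied with the weights $n_i^2$ and $|v|^2$, each $\Gamma_m$ is a tree. If $i^\pm$ is the root, let $\mu_i(v)$ be the multiplicity of the $v$th simple module in $\varphi_i^\pm$. We have obtained a type $\Gamma$, and $H(R)=H_\Gamma$.

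Every non-root vertex is an end of an edge. So every simple module of $W_{\fl}\otimes\CC$ is one of the $\varphi_i^\pm$ and is defined over $F$. Hence $W_{\fl}\cong W_\Gamma$. Under this identification $\varphi_i^\pm$ is conjugate to $f_i^\pm$, since they have the same multiplicities. By Lemma~\ref{lem:standard}b, a conjugation by an invertible element of $\fl$ gives $R|_{\fl}=R_\Gamma|_{\fl}$. It does not change $H(R)$.

Put $N=R-R_\Gamma$, so that $N|_{\fl}=0$. By Theorem~\ref{thm:Lie}c and Lemma~\ref{lem:standard}a, the operator $e^{-t\ad_{h_\Gamma}}Ne^{t\ad_{h_\Gamma}}$ tends to zero as $t\to+\infty$. This means that $N$ is $h_\Gamma$-positive.
\end{proof}

\section{Corollaries}

\begin{corollary}\label{cor:orbits}
Let $\GL_n(\CC)$ act by conjugation on the affine variety of RB-operators of weight $\lambda$ on $M_n(\CC)$.

a) For $\lambda=0$, the variety is connected and its only closed orbit is $\{0\}$.

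b) For $\lambda=1$, the operators of type $\Gamma$ form a connected component, whose only closed orbit is that of $R_\Gamma$. The number of components equals
$$
\sum_{k_1+2k_2+\ldots+nk_n=n}2^kk!\prod_{m=1}^n\frac{q_m(q_m+k_m)^{k_m-1}}{k_m!}.
$$
Here $k=\sum k_m$, and $q_m$ is the coefficient of $t^m$ in $(1-t)^{-1}\prod_{j<m}(1-t^j)^{-k_j}$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, the closure of every orbit contains $0$ in case a), and the standard operator of the same type in case b). This proves a), and it shows that the operators of one type form a connected set. The invariants~\eqref{eq:invariants} are constant on these finitely many sets and separate them. So each set is closed and open. It contains a closed orbit, and any such orbit contains $R_\Gamma$.

Let us count the types in which the part $m$ occurs $k_m$ times. There are $k!/\prod k_m!$ ordered partitions and $2^k$ ways to direct the edges. An edge at the root of $\Gamma_m$ admits $q_m$ labels $\mu_i$. Name each non-root vertex after the edge leading from it towards the root, and delete the root. Then $\Gamma_m$ becomes a rooted forest on $k_m$ labelled vertices. By Cayley's formula, these forests, counted with a factor $q_m$ for each component, give $q_m(q_m+k_m)^{k_m-1}$.
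\end{proof}

The summand with $k_1=n$ is $2^n(n+1)^{n-1}$, the number of RB-operators of weight one on the sum of $n$ fields~\cite{GubarevFields}.

\begin{corollary}\label{cor:decomposition}
a) For every RB-operator $R$ of weight one on $M_n(F)$, one of $\ker R$ and $\ker(R+\id)$ contains an idempotent of rank one. In particular, if $M_n(F)=A\oplus B$ is a direct vector space sum of subalgebras, then $A$ or $B$ contains such an idempotent.

b) A decomposition $M_n(F)=A\oplus B$ with $\dim A-\dim B=d$ exists if and only if $d=\pm n_1^2\pm\ldots\pm n_k^2$ for some partition $n=n_1+\ldots+n_k$ and some signs.
\end{corollary}

\begin{proof}
a) We may assume that $R|_{\fl}=R_\Gamma|_{\fl}$. Take a non-root leaf $v$ of the tree $\Gamma_m$ with the largest $m$, and let $w$ be the matrix unit $e_{11}$ of the $v$th summand of $W_\Gamma$. One of $f^\pm(w)$ is zero, and the other is an idempotent $e$ of rank one. By~\eqref{eq:standard}, $R(e)=0$ or $R(e)=-e$.

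b) Let $-R$ be the projection onto $B$ along $A$. Then $-R_\Gamma$ is a projection of the same rank, being a degeneration of $-R$. The graph of $R_\Gamma|_{\fl}$ is therefore the direct product of the kernel and the image of $R_\Gamma|_{\fl}$. Since this graph is isomorphic to $W_\Gamma\cong\fl$, their dimensions are complementary subsums of $\sum n_i^2$. As $\dim\fn_+=\dim\fn_-$, the number $d$ has the stated form. Conversely, add some diagonal blocks to $\fn_+$ and the others to $\fn_-$.
\end{proof}

The next statement is a Lie counterpart of the theorem on the spectrum from~\cite{GubarevSpectrum}.

\begin{corollary}
An RB-operator of weight one on a complex reductive Lie algebra $\fg$ has at most $\operatorname{rank}\fg$ eigenvalues different from $0$ and $-1$, counted with multiplicities.
\end{corollary}

\begin{proof}
The operators $R$ and $R_0$ have the same characteristic polynomial. By Lemma~\ref{lem:Lie-trees}, the eigenvalues of $R_0$ on $\fn_-\oplus[\fl,\fl]\oplus\fn_+$ lie in $\{0,-1\}$. This subspace has codimension at most $\operatorname{rank}\fg$.
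\end{proof}

Finally, an elementary construction shows why Theorem~\ref{thm:main} cannot be refined to a list of all orbits.

\begin{proposition}\label{prop:wild}
Let $n\geq2$. The isomorphism classes of unital associative algebras of dimension $n$ inject into the conjugacy classes of RB-operators of weight one on $M_n(F)$ of one fixed type. Those of dimension $n-1$ inject into the conjugacy classes of RB-operators of weight zero on $M_n(F)$.
\end{proposition}

\begin{proof}
Let $\dim A=n$. Define $R_A(x)=-L_{x(1)}$ for $x\in\operatorname{End}(A)$. This is the RB-operator of the decomposition $\operatorname{End}(A)=\{x\mid x(1)=0\}\oplus\{L_a\mid a\in A\}$.

Let $\tau(a)$ be the trace of the right multiplication by $a$. The trace of $\ad_xR_A$ equals that of the map $a\mapsto-[x,L_a](1)$ on $A$, which is $\tau(x(1))-\tr x$. So $H(R_A)$ is the map $a\mapsto\tau(a)1-a$, with eigenspaces $\ker\tau$ and $F1$. On the corresponding subalgebra $\fl=M_{n-1}(F)\oplus F$, we have $R_A(y,c)=-c\cdot\id$. Hence the type does not depend on $A$.

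Now let $\dim A=n-1$ and $V=A\oplus Fz$. Extend $L_a$ to $V$ by $L_a(z)=0$, and let $\pi\colon V\to A$ be the projection. Define $R_A(x)=L_{\pi x(z)}$ for $x\in\operatorname{End}(V)$. If $a=\pi x(z)$ and $b=\pi y(z)$, then $R_A(x)y(z)=ab$ and $xR_A(y)(z)=0$. So both sides of~\eqref{RB} with $\lambda=0$ equal $L_{ab}$.

In both cases isomorphic algebras give conjugate operators, and $A\cong\Imm R_A$.
\end{proof}

The classification of associative algebras is a wild problem~\cite{BLS}, so this confirms the expectation stated in~\cite{GubarevExtremal}. Operators of weight zero on reductive Lie algebras, as well as fields of positive characteristic, remain outside our results.

\end{document}
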